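# A short proof that subshifts with specification over amenable groups are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz, Weiss, Więcek and Zhang proved that a subshift with specification over a countably infinite amenable group is universal if it contains a free point. We give a short, self-contained proof. A random pattern serves as a marker that can be erased without creating new markers, so the set of markers in a point can be prescribed exactly. We choose this set to generate a free factor, from which all tilings are read off. No generator theorem, topological model or quasitiling is needed.

## 1. Introduction

Let $G$ be a countably infinite amenable group with identity $e$. Fix a Følner sequence $(F_m)$, so that $|KF_m\triangle F_m|/|F_m|\to0$ for every finite nonempty $K\subset G$. Logarithms are to base 2.

For a finite alphabet $\Lambda$, the group acts on $\Lambda^G$ by $(gx)(a)=x(ag)$. A point $x$ is *free* if $gx\ne x$ for all $g\neq e$. For $Z\subset\Lambda^G$ and $C\subset G$, write $Z[C]=\{z|_C:z\in Z\}$. A *subshift* is a nonempty closed invariant set $X\subset\Lambda^G$. Its entropy is $h(X)=\lim_m |F_m|^{-1}\log|X[F_m]|$.

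The subshift $X$ has *specification* if there is a finite set $M\ni e$, the *margin*, with the following property. Whenever $MC\cap MC'=\varnothing$ and $x,x'\in X$, some point of $X$ agrees with $x$ on $C$ and with $x'$ on $C'$.

A measure-preserving action of $G$ on a standard probability space $(Y,\nu)$ is *free* if almost every point is free. We view a finite partition $Q$ of $Y$ as a function and put $Q^F(y)=(Q(gy))_{g\in F}$. As usual, $h(Q)=\lim_m H(Q^{F_m})/|F_m|$ and $h(\nu)=\sup_Q h(Q)$.

**Theorem** (Downarowicz–Weiss–Więcek–Zhang [DWWZ]). *Let $X$ be a subshift with specification that contains a free point. Then $h(X)>0$. Every free ergodic action $(Y,\nu,G)$ with $h(\nu)<h(X)$ is isomorphic to $(X,\mu,G)$ for some invariant measure $\mu$ on $X$.*

### Previous work

For full shifts this is the finite generator theorem. It is due to Krieger [Kr] for $\mathbb Z$; see Rosenthal [Ro], Danilenko–Park [DP] and Seward [Se2] for other groups. Universality under specification-type hypotheses was proved by Quas–Soo [QS] and Burguet [Bu] for $\mathbb Z$, and by Chandgotia–Meyerovitch [CM] for $\mathbb Z^d$.

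The only proof of the full theorem that I know is the one in [DWWZ]. It uses two topological models of $Y$, obtained from a theorem of Elek, the Jewett–Krieger theorem for amenable groups and Rosenthal's uniform generator theorem. It constructs three related dynamical quasitilings and a congruent system of further ones. The centres and shapes of the first quasitiling are recorded by markers with up to four components. A background grid, which must survive every gluing, prevents false markers.

### What is new

The contribution here is the proof. It differs in three ways.

1. **False markers are erased.** We do not try to prevent them. Erasure shows that the points with a prescribed sparse set of markers retain a gluing property and almost all the entropy (§2).
2. **Tilings are not encoded.** The marker set is chosen first, and every tiling is a function of it (§3).
3. **The action is coded directly**, by prefix codes for a sequence of partitions (§4). The generator theorem is therefore a consequence of the proof and not an input.

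### Tools

Besides basic measure theory and entropy identities, we use three standard facts.

* **Shannon coding** [CT, Ch. 5]. A distribution with finite support and entropy $H$ has a binary prefix code of mean length at most $H+1$.
* **Shearer's inequality** [CGFS]. Let $(\xi_t)_{t\in T}$ be finitely many finite-valued random variables. If $C_1,\dots,C_r\subset T$ cover each point of $T$ exactly $m$ times, then $mH(\xi|_T)\le\sum_iH(\xi|_{C_i})$. By averaging, this also holds conditionally on another random variable.
* **Hyperfiniteness** [OW, CFW]. Off an invariant null set, the orbit relation of a free probability-preserving action of $G$ is an increasing union of Borel equivalence relations with finite classes. The appendix recalls the short proof.

Shearer's inequality gives the following known bound [DFR], for every subshift $Z$ and finite $C\subset G$:
$$\log|Z[C]|\ge h(Z)\,|C|. \tag{1}$$
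Indeed, apply it to a uniform random element of $Z[F_m]$ and the sets $Cg\cap F_m$, $g\in C^{-1}F_m$. This gives $|C|\log|Z[F_m]|\le|C^{-1}F_m|\log|Z[C]|$. Divide by $|F_m|$ and let $m\to\infty$.

## 2. An erasable marker

Put $D=M^{-1}M$. By specification, for $x,x'\in X$ and $C\subset G$, some point of $X$ equals $x'$ on $C$ and equals $x$ off $DC$. We call this *pasting* $x'|_C$ into $x$.

A free point is not constant, so at least two symbols occur in $X$. Every finite $F\subset G$ contains at least $|F|/|D|$ points such that $b\notin Da$ for any two distinct ones $a,b$. Symbols can be pasted at these points independently. Hence $h(X)\ge1/|D|>0$.

We may assume that
$$\text{for all }a\ne b\text{ in }G,\text{ some }x\in X\text{ has }x(a)\ne x(b). \tag{2}$$
To see this, let $x_0$ be free. Choose a finite $K\ni e$ with $(dx_0)|_K\neq x_0|_K$ for all $d\in D\setminus\{e\}$. For $d\notin D$, pasting gives a point with $x(d)\ne x(e)$. So for every $d\ne e$, some $x\in X$ has $(dx)|_K\ne x|_K$. The image of $X$ under the conjugacy $x\mapsto((gx)|_K)_{g\in G}$ therefore satisfies (2), and it has specification with margin $MK$. Replace $X$ by this image and update $\Lambda,M,D$. The free point is not used again.

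Patterns without self-overlaps are a classical tool; see [Ho, HK, Bl]. The next lemma is a variant of the marker theorem of Barbieri, Carrasco-Vargas and Rivera-Burgos [BCR]. We write $S^j$ for the set of products of $j$ elements of $S$.

**Lemma 1.** *Let $S\supset D$ be a finite symmetric set of sufficiently large cardinality. Then there is $\zeta\in X[S^3]$ such that for every $g\in S^4\setminus\{e\}$, some $a\in S^3$ satisfies $ag\in S^3\setminus D$ and $\zeta(a)\ne\zeta(ag)$.*

*Proof.* Choose $\zeta\in X[S^3]$ uniformly at random. Fix $g=uv\neq e$ with $u,v\in S^2$. For each $a\in Su^{-1}$, the pair $P_a=\{a,ag\}$ lies in $S^3$. Discard the at most $|D|$ values of $a$ with $ag\in D$. The relation $P_b\cap DP_a\ne\varnothing$ is symmetric, and for each $a$ it holds for at most $4|D|$ values of $b$. So we can greedily select
$$m\ge\frac{|S|-|D|}{4|D|}$$
of the remaining pairs such that $P_b\cap DP_a=\varnothing$ for any two of them.

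Let $P_a$ be a selected pair, and condition on the values of $\zeta$ off $DP_a$. This fixes $\zeta$ on all other selected pairs. At most $|\Lambda|^{2|D|}$ equally likely patterns remain. By (2) and pasting, at least one of them is nonconstant on $P_a$. Hence $\zeta$ is constant on each selected pair with probability at most $(1-|\Lambda|^{-2|D|})^m$.

This bound is exponentially small in $|S|$, and there are at most $|S|^4$ choices of $g$. ∎

Fix such $S$ and $\zeta$, with $|S|\ge2$. The set of *markers* of $x\in X$ is
$$O(x)=\{g\in G:(gx)|_{S^3}=\zeta\}.$$
Whether $g\in O(x)$ depends only on $x|_{S^3g}$, and $O(gx)=O(x)g^{-1}$.

Suppose that $v\in O(x)$ and that $x'\in X$ agrees with $x$ off $Dv$. For $g$ and $a$ as in Lemma 1, we have $x'(agv)=\zeta(ag)\ne\zeta(a)$, so $gv\notin O(x')$. Thus
$$O(x')\cap S^4v\subset\{v\}. \tag{3}$$
This applies in particular to $x'=x$, so the sets $Sv$, $v\in O(x)$, are pairwise disjoint.

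Now obtain $x'$ by pasting at $v$ a symbol different from $x(v)$. Then $v\notin O(x')$. Markers outside $S^4v$ are neither created nor destroyed, because $S^3g$ misses $Dv$ when $g\notin S^4v$. By (3), $O(x')=O(x)\setminus\{v\}$. Repeating this and passing to the limit gives:

> **Erasure.** For $x\in X$ and $W\subset O(x)$, some $x'\in X$ agrees with $x$ off $DW$ and has $O(x')=O(x)\setminus W$.

For $V\subset G$, let $X_V=\{x\in X:O(x)=V\}$. This set is closed, and $X_\varnothing$ is a subshift. Call $V$ *sparse* if the sets $S^4v$, $v\in V$, are pairwise disjoint. Write $T^\circ=\{a\in G:S^{12}a\subset T\}$, and let $\eta(t)=-t\log t-(1-t)\log(1-t)$.

**Lemma 2.** *Let $V$ be sparse.*

(a) *$h(X_\varnothing)\ge h(X)-\eta(1/|S|)$.*

(b) *$X_V$ is nonempty, and $\log|X_V[C]|\ge h(X_\varnothing)\,|C\setminus S^8V|$ for every finite $C\subset G$.*

(c) *If $T_1,\dots,T_r\subset G$ are disjoint and $x_1,\dots,x_r\in X_V$, then some point of $X_V$ agrees with $x_i$ on $T_i^\circ$ for every $i$.*

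*Proof.* (a) Erase all markers of $x\in X$ to get $x'\in X_\varnothing$. For finite $F$, the pattern $x|_F$ is determined by $x'|_F$ and $O(x)\cap DF$, since $x(dv)=\zeta(d)$ for $d\in D$ and $v\in O(x)$. As the sets $Sv$ are disjoint, $O(x)\cap DF$ is a subset of $SDF$ with at most $|SDF|/|S|$ elements. Therefore
$$|X[F]|\le|X_\varnothing[F]|\cdot2^{\eta(1/|S|)\,|SDF|}.$$
Let $F$ run through the Følner sequence.

Parts (b) and (c) follow from one observation.

> **Repair.** For $x\in X$, put $\Delta=O(x)\triangle V$. Some point of $X_V$ agrees with $x$ off $S^8\Delta$.

To prove it, paste a copy of $\zeta$ on $S^3v$ for each $v\in V\setminus O(x)$. The paste at $v$ changes $x$ only on $S^4v$. By sparseness, every element of $V$ is a marker of the resulting point. Any other marker $g$ either was a marker of $x$ or has $S^3g\cap S^4\Delta\neq\varnothing$. In both cases $g\in S^7\Delta$. Erase these other markers.

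(b) Repairing the points of $X_\varnothing$ shows that $X_\varnothing[C\setminus S^8V]\subset X_V[C\setminus S^8V]$. Apply (1).

(c) For each $i$ in turn, paste $x_i$ on $\{a:Da\subset T_i\}$, starting from any point of $X$. The $i$th paste changes only $T_i$. Call the result $x$. If $S^4g\subset T_i$, then $x=x_i$ on $S^3g$, so $g\notin\Delta=O(x)\triangle V$. Hence $T_i^\circ$ misses $S^8\Delta$. Now repair $x$. ∎

## 3. Marker positions and tilings

Let $(Y,\nu,G)$ be free and ergodic. We discard invariant null sets without comment. Fix finite Borel partitions $Q_0,Q_1,\dots$, each refining the previous one, that together separate the points of $Y$. Take $Q_0$ trivial.

We use two elementary facts about a set of positive measure. By ergodicity and recurrence, almost every orbit meets it infinitely often. By freeness, for any finite $K\subset G$, it has subsets $U$ of arbitrarily small positive measure whose translates $gU$, $g\in K$, are disjoint. (Take $U$ inside a suitable atom of $Q_k^K$ with $k$ large.)

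Free factors generated by small sets are known from Seward and Tucker-Drob [ST, Cor. 2.6]. The version we need has a quick proof by random colouring of a fine partition, a device used in [AW].

**Lemma 3.** *If $\nu(U)>0$, there is a Borel set $A\subset U$ such that $V(y)=\{a\in G:ay\in A\}$ satisfies $V(gy)\ne V(y)$ for almost every $y$ and all $g\ne e$.*

*Proof.* The Borel subsets of $U$, modulo null sets, form a complete metric space under $\nu(A\triangle A')$. For $g\ne e$ put
$$f_g(A)=\nu\{y:1_A(ay)=1_A(agy)\text{ for all }a\in G\}.$$
We want $f_g(A)=0$ for all $g\neq e$. Restricting $a$ to finite sets shows that $f_g$ is an infimum of continuous functions. So $\{f_g<\varepsilon\}$ is open for every $\varepsilon>0$. By Baire's theorem, it suffices to show that it is dense.

Given $A$, take $U'\subset U$ of arbitrarily small positive measure. Let $R_k$ be a random union of atoms of $Q_k$, each included independently with probability $1/2$. Put $A_k=(A\setminus U')\cup(U'\cap R_k)$, which is within $\nu(U')$ of $A$.

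For almost every $y$ and every $m$, there are $m$ disjoint two-point sets $\{ay,agy\}$ with $ay\in U'$. For large $k$, their $2m$ points lie in distinct atoms of $Q_k$. Then $1_{A_k}$ is constant on each of these pairs with probability $2^{-m}$. By Fubini and dominated convergence, $\mathbb E f_g(A_k)\to0$. So some realization of some $A_k$ has $f_g(A_k)<\varepsilon$. ∎

Fix $A$ and $V$ as in Lemma 3; the set $U$ will be specified in §5. Since $V(gy)=V(y)g^{-1}$, the map $V:Y\to\{0,1\}^G$ is equivariant. By the lemma, its image is a free action, and $V$ is injective on each orbit.

Apply hyperfiniteness **to this image action**, obtaining relations $E_1\subset E_2\subset\cdots$. Put
$$T_n(y)=\{g\in G:V(gy)\mathrel{E_n}V(y)\}.$$
These finite sets increase to $G$, and $T_n(gy)=T_n(y)g^{-1}$ for $g\in T_n(y)$. The sets $T_n(y)y$, called *$n$-tiles*, partition $Y$. Each $(n+1)$-tile is a union of $n$-tiles.

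The *root* of a tile is its point $y$ with lexicographically least $V(y)$, for a fixed enumeration of $G$. Let $B_n$ be the set of roots of $n$-tiles, and let $B_{n,T}=\{y\in B_n:T_n(y)=T\}$. Membership of $y$ in $B_{n,T}$ depends only on $V(y)$. For each $n$,
$$\text{the sets }gB_{n,T}\quad(T\subset G\text{ finite},\ g\in T)\quad\text{partition }Y. \tag{4}$$
It follows that $\nu(B_n)=\int|T_n(y)|^{-1}d\nu\to0$. It also follows that, for every finite $K\subset G$,
$$\beta_n(K):=\int_{B_n}|\{g\in T_n(y):Kg\not\subset T_n(y)\}|\,d\nu=\nu\{y:K\not\subset T_n(y)\}\longrightarrow0. \tag{5}$$

## 4. Storing the action in bits

The next lemma is a relative generator theorem. The idea of redistributing variable-length codewords along orbits comes from Krieger [Kr] and Seward [Se1].

**Lemma 4.** *Let $c(y)\in\{0,1,2,\dots\}$ be a Borel function of $V(y)$ with $\int c\,d\nu>h(\nu)$. There is a Borel choice of words $w(y)\in\{0,1\}^{c(y)}$ such that*
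$$y\mapsto\big(V(y),(w(gy))_{g\in G}\big)$$
*is injective on an invariant conull set.*

*Proof.* **Step 1: messages.** Choose $\varepsilon_k>0$ with $h(\nu)+\sum_{k\ge1}\varepsilon_k<\int c\,d\nu$. Fix $k\ge1$ and write $P=Q_{k-1}$, $Q=Q_k$. Since $Q$ refines $P$, a right translate of a large Følner set gives a finite $F\ni e$ with
$$H(Q^F\mid P^F)/|F|<h(Q)-h(P)+\varepsilon_k.$$

Consider a set $B=B_{n,T}$ of positive measure, and write $H_B$ for entropy with respect to $\nu(\cdot\mid B)$. Let $I=\{g\in T:Fg\subset T\}$. The sets $Fg$, $g\in I$, cover each point of $T$ at most $|F|$ times. Adding $|F|\,|T\setminus I|$ singletons makes this exactly $|F|$ times. Apply Shearer's inequality conditionally on $P^T$, and use
$$H_B(Q^{Fg}\mid P^T)\le H_B(Q^{Fg}\mid P^{Fg})=H_{gB}(Q^F\mid P^F)\qquad(g\in I).$$
This gives
$$H_B(Q^T\mid P^T)\le\frac1{|F|}\sum_{g\in I}H_{gB}(Q^F\mid P^F)+|T\setminus I|\log|Q|. \tag{6}$$

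For each such $B$ and each value of $P^T$, fix a Shannon prefix code for the conditional distribution of $Q^T$ on $B$. For $y\in B$, let the *message* $u_k(y)$ be the codeword of $Q^T(y)$. Off $B_n$, let $u_k(y)$ be empty.

Multiply (6) by $\nu(B)$ and sum over $T$. By (4), and because conditioning on a partition cannot increase entropy,
$$\int|u_k|\,d\nu\le\frac{H(Q^F\mid P^F)}{|F|}+\beta_n(F)\log|Q|+\nu(B_n).$$
Choose $n=n_k$ so large that the right side is less than $h(Q_k)-h(Q_{k-1})+\varepsilon_k$. The sum over $k$ telescopes, so
$$\sum_{k\ge1}\int|u_k|\,d\nu<\int c\,d\nu. \tag{7}$$

**Step 2: storage.** Give each point $y$ empty one-bit slots numbered $1,\dots,c(y)$. Perform rounds $k=1,2,\dots$. Each round runs through all pairs $(g,j)\in G\times\mathbb N$ in a fixed enumeration. At step $(g,j)$ of round $k$:

> Every $y$ that has not finished sending $u_k(y)$ writes its next bit in slot $j$ of $gy$, provided that this slot exists and is empty.

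There are no collisions, since $y\mapsto gy$ is injective. This map also preserves $\nu$, so the mean number of slots filled equals the mean number of bits sent.

By (7), the points with a slot that is never filled form a set of positive measure. By ergodicity, almost every orbit has such a slot. On such an orbit every message is sent completely, because a sender that never finished would have tried that slot and filled it.

Finally, put $0$ in the unused slots, and let $w(y)$ be the contents of the slots of $y$.

**Step 3: decoding.** Suppose we are given $V(y)$ and $(w(gy))_{g\in G}$. Index the orbit of $y$ by $G$. From $V(y)$ we know all tiles, roots and slots on this orbit.

Assume inductively that we know $Q_{k-1}$ along the orbit, and which slots were filled before round $k$. Then we know the prefix code used by each root in round $k$, and we can replay that round step by step. A root is still sending exactly when the bits it has sent do not yet form a codeword. We know whether its target slot exists and is empty. If it writes there, we read the bit from $w$.

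We thus recover the slots filled in round $k$ and all messages $u_k$ on the orbit. The messages give $Q_k$ on every $n_k$-tile, hence along the whole orbit. By induction we know $Q_k(y)$ for all $k$, and these values determine $y$. ∎

## 5. Proof of the theorem

We showed that $h(X)>0$ in §2. Let $(Y,\nu,G)$ be free and ergodic with $h(\nu)<h(X)$.

**Choosing the markers.** By Lemmas 1 and 2(a), choose $S$ and $\zeta$ with $h':=h(X_\varnothing)>h(\nu)$. Choose $U\subset Y$ of positive measure such that the sets $gU$, $g\in S^4$, are disjoint and
$$h'\,\big(1-\nu(S^8U)\big)>h(\nu).$$
Take $V$ and the tiles from §3. Every $V(y)$ is sparse, by the disjointness of the sets $gU$.

Let
$$\mathcal L_n(y)=X_{V(y)}[T_n(y)^\circ].$$
This finite set of patterns is a Borel function of $V(y)$. Indeed, the sets $V$ for which $X_V$ meets a given cylinder form a compact family, because $O$ is continuous. For each finite $C\subset G$, fix a linear order on $\Lambda^C$.

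**Writing the data.** Put $c_n(y)=\lfloor\log|\mathcal L_n(y)|\rfloor$ for $y\in B_n$, and $c_n(y)=0$ otherwise. Note that $g\in S^8V(y)$ implies $gy\in S^8U$. So Lemma 2(b), (4) and (5) give
$$\int c_n\,d\nu\ \ge\ h'\,\big(1-\beta_n(S^{12})-\nu(S^8U)\big)-\nu(B_n).$$
Fix $N$ for which the right side exceeds $h(\nu)$, and take $w$ from Lemma 4 with $c=c_N$.

For $y\in B_N$, read $w(y)$ as an integer in $[0,2^{c(y)})$. Let $\alpha_y$ be the pattern with that index in $\mathcal L_N(y)$, counting from $0$. Define a partial labelling $p$ of $Y$ by
$$p(gy)=\alpha_y(g)\qquad(y\in B_N,\ g\in T_N(y)^\circ).$$

**Filling the gaps.** As in [DWWZ], we fill larger and larger tiles. At stage $n\ge N$, the labelling $p$ will be defined exactly on $\{y:S^{12}\subset T_n(y)\}$ and will satisfy
$$(p(gy))_{g\in T_n(y)^\circ}\in\mathcal L_n(y)\quad\text{for all }y. \tag{8}$$
Since $X_{V(gy)}=gX_{V(y)}$, condition (8) holds throughout a tile once it holds at the root. In particular, it holds for $n=N$.

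Assume (8) for $n$, and let $y\in B_{n+1}$. Split the tile of $y$ into its $n$-tiles $C_1y,\dots,C_ry$. By (8) and translation, there are $x_i\in X_{V(y)}$ with $x_i(g)=p(gy)$ for $g\in C_i^\circ$. By Lemma 2(c), some pattern in $\mathcal L_{n+1}(y)$ extends all these labels. Use the first such pattern to extend $p$ to $T_{n+1}(y)^\circ y$. This choice is Borel and gives (8) for $n+1$.

**Conclusion.** The sets $T_n(y)^\circ$ increase to $G$, so in the limit $p$ is defined everywhere. The map
$$\Phi(y)=(p(gy))_{g\in G}$$
is Borel and equivariant. Since $X_{V(y)}$ is closed, (8) gives $\Phi(y)\in X_{V(y)}\subset X$.

The point $\Phi(y)$ determines $V(y)=O(\Phi(y))$. Hence it determines whether $y\in B_N$ and, if so, the list $\mathcal L_N(y)$. The index of $\Phi(y)|_{T_N(y)^\circ}$ in this list gives $w(y)$. Off $B_N$, the word $w(y)$ is empty. By equivariance, $\Phi(y)$ determines every $w(gy)$.

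By Lemma 4, $\Phi$ is injective on an invariant conull set. An injective Borel map between standard Borel spaces is a Borel isomorphism onto its image. Thus $\Phi$ is an isomorphism from $(Y,\nu,G)$ to $(X,\Phi_*\nu,G)$. ∎

## Appendix: hyperfiniteness

For completeness, here is the standard exhaustion argument for a free probability-preserving action on $(Z,\lambda)$.

Let $K\ni e$ be finite and symmetric, let $\varepsilon>0$, and choose a finite $F$ with $|KF|<(1+\varepsilon)|F|$. If $\lambda(W)>0$, then
$$\int|KFz\cap W|\,d\lambda=|KF|\,\lambda(W)<(1+\varepsilon)\int|Fz\cap W|\,d\lambda.$$
So $|KFz\cap W|<(1+\varepsilon)|Fz\cap W|$ on a set $B$ of positive measure. By freeness, shrink $B$ so that the sets $KFz$, $z\in B$, are disjoint. For $z\in B$, declare $Fz\cap W$ to be a class. Call the other points of $KFz\cap W$ *waste* and make them singleton classes. Remove $KFB$ from $W$.

Start with $W=Z$ and iterate, taking intersections at limit ordinals. Each step removes positive measure, so $W$ becomes null at a countable stage. The total waste has measure at most $\varepsilon$.

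If $k\in K$ and neither $z$ nor $kz$ is waste, then they lie in the same class: consider the step at which the first of them was removed. We therefore have a Borel subrelation $R$ of the orbit relation, with finite classes, such that $\lambda\{z:Kz\not\subset[z]_R\}\le|K|\varepsilon$.

Choose such relations $R_m$ for sets $K_m\uparrow G$, with errors at most $2^{-m}$. By Borel–Cantelli, the relations $E_n=\bigcap_{m\ge n}R_m$ increase to the orbit relation off an invariant null set. ∎
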